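\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gi}{\mathfrak i}
\newcommand{\gt}{\mathfrak t}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Foliations of positive mixed curvature]{Totally geodesic foliations of positive mixed curvature with non-compact leaves}
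\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be a totally geodesic foliation of dimension $\nu$ and codimension $n$ on a closed Riemannian manifold, with positive mixed sectional curvature. We show that the estimate $\nu\le n-1$, known when the leaves are compact, holds whenever the leaves have subexponential growth. More precisely, if $\nu\ge n$, the volume entropy of the linear holonomy cover of each leaf has an explicit positive lower bound. We also prove the estimate for the foliations of Lie groups given by reductive decompositions, with no assumption on the growth.
\end{abstract}

\maketitle

\section{Introduction}

A foliation $\cF$ of a Riemannian manifold $(M,g)$ is {\it totally geodesic} if all its leaves are totally geodesic submanifolds. Its {\it mixed curvatures} are the sectional curvatures $K(X,y)$ of the planes spanned by a vector $X$ tangent to $\cF$ and a vector $y$ normal to $\cF$. We always denote by $\nu\ge1$ the dimension of the leaves and by $n\ge1$ their codimension. The basic examples with positive mixed curvature are the Hopf fibrations and the relative nullity foliations of submanifolds of spheres (see \cite{Ro,RW} for a general account).

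By a theorem of Ferus (\cite{Fe}), if the mixed curvatures along a complete leaf are all equal to a positive constant, then $\nu$ does not exceed the number of pointwise independent vector fields on $S^{n-1}$. By \cite{Ad}, this number is at most $2\log_2n+1$. The problem of bounding $\nu$ when the mixed curvatures are only assumed to be positive goes back to Toponogov and has been studied by Rovenskii. We recall two facts, both discussed in \cite{Ro}:
\begin{itemize}
\item[a)] Ferus' bound can fail for a foliation of positive mixed curvature defined near a closed geodesic;
\item[b)] if the leaves are compact, Frankel's argument (\cite{Fr}), applied to neighbouring leaves, gives
\begin{equation}\label{bound}\nu\le n-1\ .\end{equation}
\end{itemize}
Equality holds in \eqref{bound} for the Hopf fibrations $S^3\to S^2$, $S^7\to S^4$ and $S^{15}\to S^8$.

The proof of (b) needs a point at which two neighbouring leaves are closest. If the leaves are not compact, they may approach each other asymptotically, even when $M$ is closed, and then there is no such point. A similar difficulty arises for Riemannian foliations of positively curved manifolds, where Speran\c ca (\cite{Sp}) removes it by assuming that the holonomy is bounded. In this paper we prove \eqref{bound} with no bound on the holonomy and without assuming that any leaf is compact.

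Given a leaf $L$, let $\wh L$ be its linear holonomy cover and let
$$h(L):=\liminf_{r\to\infty}\frac1r\log\vol B_r\ ,$$
where $B_r\subset\wh L$ is the closed ball of radius $r$ about a fixed point. We prove the following.

\begin{theo}\label{main}
Let $\cF$ be a totally geodesic foliation of $(M,g)$, of dimension $\nu$ and codimension $n$, with mixed curvatures at least $\kappa>0$.
\begin{itemize}
\item[1)] Assume that $M$ is closed and that $\nu\ge n$. If $L$ is a leaf with sectional curvatures at least $-b^2$, $b\ge0$, then
\begin{equation}\label{entropy} b\cdot h(L)\ge2\kappa\ .\end{equation}
\item[2)] If $M$ is closed and the leaves have subexponential growth, then $\nu\le n-1$.
\item[3)] Assume that $M$ is a Lie group $G$, that $g$ is left invariant and that the leaves are the left cosets of a connected subgroup $H$, whose Lie algebra satisfies $[\gh,\gh^\perp]\subset\gh^\perp$. Then $\nu\le n-1$, whatever the growth of $H$.
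\end{itemize}
\end{theo}

By (1), a single leaf of non-negative Ricci curvature is enough to force \eqref{bound} on a closed manifold. Further sufficient conditions are listed in Corollary \ref{conditions}. We do not prove \eqref{bound} for all closed manifolds. The case left undecided is that of foliations all of whose leaves satisfy \eqref{entropy}, and hence have linear holonomy covers of exponential growth.

The proof sets two properties of the holonomy against each other. If $\nu\ge n$, an infinitesimal form of Frankel's argument, combined with a maximum principle in the style of Omori (\cite{Om}), shows that {\it every} normal vector is contracted exponentially by the holonomy along some path. On the other hand, a conserved Wronskian shows that the holonomy along any single path can strongly contract only a thin set of vectors. Exponentially many paths, with well separated endpoints, are therefore needed.

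The paper is organized as follows. In \S2 we fix the notation, and in \S3 we derive the equations satisfied by the holonomy along the geodesics of a leaf. In \S4 we prove the contraction property. Claims (1) and (2) are proved in \S5. In \S6 we prove claim (3) and give examples, with no compact leaf, to which (2) applies.

All manifolds and foliations are smooth, and manifolds are connected. We write $\la\cdot,\cdot\ra$ for $g$ and we set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so that $K(X,y)=\la R(y,X)X,y\ra$ for orthonormal $X$, $y$.

\section{Preliminaries}

\subsection{Holonomy fields}
Let $N=T\cF^\perp$ be the normal bundle of a totally geodesic foliation. Covariant derivatives in directions tangent to the leaves preserve both $T\cF$ and $N$. For $X\in T_x\cF$ we consider the endomorphism
$$C_X:N_x\longrightarrow N_x\ ,\qquad C_Xy:=(\nabla_yX)^\perp\ ,$$
where $X$ is extended to a vector field tangent to $\cF$. It does not depend on the extension and it is linear in $X$. Up to sign, it is the operator used in \cite{Fe}. Its skew-symmetric part determines the $2$-form
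\begin{equation}\label{Omega}
\Omega_X(y,z):=\la C_Xy,z\ra-\la y,C_Xz\ra=-\la X,[y,z]\ra\ ,
\end{equation}
where in the last term $y$ and $z$ are extended to sections of $N$.

The {\it Bott connection} of $N$ along a leaf $L$ is the flat connection
$$(X,J)\longmapsto[X,J]^\perp=\nabla_XJ-C_XJ\ .$$
The {\it linear holonomy cover} $\wh L$ is the covering of $L$ associated with the kernel of its monodromy representation. We pull back $g$, $N$ and $C$ to $\wh L$ without changing the notation.

A {\it holonomy field} is a section $J$ of $N$ over $\wh L$ such that
\begin{equation}\label{hol}\nabla_XJ=C_XJ\qquad\text{for all }X\in T\wh L\ .\end{equation}
Fix $o\in\wh L$. Each $y\in N_o$ is the value at $o$ of a unique holonomy field $J_y$, and the maps
$$P_x:N_o\longrightarrow N_x\ ,\qquad P_xy:=J_y(x)\ ,\qquad x\in\wh L\ ,$$
are linear isomorphisms. In particular, a non-zero holonomy field vanishes nowhere.

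We will use the following theorem of Epstein, Millett and Tischler (\cite{EMT}): {\it the union of the leaves with trivial holonomy is a dense $G_\delta$ subset of $M$}. For such a leaf, $\wh L=L$.

\subsection{Tame leaves}
The next definition allows us to treat closed manifolds and Lie groups together.

\begin{definition}\label{tame}
A leaf $L$ is {\it tame} if it is complete and there are positive constants $\kappa$, $b$, $c$, $v$ such that:
\begin{itemize}
\item[i)] the mixed curvatures along $L$ are at least $\kappa$;
\item[ii)] the sectional curvatures of $L$ are at least $-b^2$;
\item[iii)] $|C_Xy|\le c\,|X|\,|y|$ along $L$;
\item[iv)] every open ball of radius $1/2$ in $L$ has volume at least $v$.
\end{itemize}
\end{definition}

These properties pass to $\wh L$ with the same constants. For (iv), note that a ball of $\wh L$ projects onto a ball of $L$ of the same radius.

If $M$ is closed and the mixed curvatures are positive, all leaves are tame. Indeed, they are complete, and (i) - (iii) follow from compactness. Being totally geodesic, they also have bounded curvature and injectivity radius bounded away from zero, and this gives (iv). In the situation of Theorem \ref{main} (3), the leaves are tame by homogeneity.

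\section{The equations}

The first lemma is classical (see \cite{Fe,Ro}). We include its proof to fix the signs.

\begin{lem}\label{jacobi}
Let $\gamma$ be a unit speed geodesic of $\wh L$ and put $C=C_{\gamma'}$. Then
\begin{equation}\label{riccati} C'+C^2+R(\cdot,\gamma')\gamma'=0\qquad\text{on }N\ .\end{equation}
Holonomy fields are Jacobi fields along $\gamma$. Moreover, for any two of them, the function $\Omega_{\gamma'}(J_1,J_2)$ is constant.
\end{lem}

\begin{proof}
The statement is local. Extend $\gamma'$ to a vector field $X$ on an open set of $M$, tangent to $\cF$ and with $\nabla_XX=0$. Let $y$ be a section of $N$ with $\nabla_Xy=0$. Then $[y,X]=\nabla_yX$ and
$$R(y,X)X=-\nabla_X\nabla_yX-\nabla_{\nabla_yX}X\ .$$
Since the leaves are totally geodesic, the left hand side is normal to $\cF$, and the normal part of the right hand side is $-C'y-C^2y$. This proves \eqref{riccati}.

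By \eqref{hol}, a holonomy field satisfies $J''=(C'+C^2)J=-R(J,\gamma')\gamma'$. Finally,
$$\Omega_{\gamma'}(J_1,J_2)=\la J_1',J_2\ra-\la J_1,J_2'\ra$$
is the Wronskian of two Jacobi fields, hence it is constant.
\end{proof}

It follows that, along $\gamma$,
\begin{equation}\label{second}
\tfrac12\big(|J|^2\big)''=|C_{\gamma'}J|^2-\la R(J,\gamma')\gamma',J\ra\ .
\end{equation}
So, if $J\ne0$ and we put $u=\log|J|$ and $y=J/|J|$, every unit vector $X\in T\wh L$ satisfies
\begin{equation}\label{hess}
du(X)=\la C_Xy,y\ra\ ,\qquad \Hess u(X,X)=-K(X,y)+|C_Xy|^2-2\la C_Xy,y\ra^2\ .
\end{equation}

We now show that the Wronskian never vanishes identically.

\begin{lem}\label{nonzero}
If $L$ is tame, then $\Omega_X\ne0$ for every non-zero $X\in T\wh L$. In particular, $n\ge2$.
\end{lem}

\begin{proof}
Suppose that $\Omega_X=0$ for a unit vector $X$, and let $\gamma:\bR\to\wh L$ be the geodesic with $\gamma'(0)=X$. The holonomy fields span $N$ at each point. By Lemma \ref{jacobi}, $\Omega_{\gamma'}$ vanishes identically, that is, $C=C_{\gamma'}$ is symmetric at all times. By \eqref{riccati}, the function $m=\tr C$ then satisfies
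$$m'\le-\tr(C^2)-n\kappa\le-\frac{m^2}{n}-n\kappa\ .$$
Hence the bounded function $\arctan\big(m/(n\sqrt\kappa)\big)$ has derivative at most $-\sqrt\kappa$ on all of $\bR$, which is impossible.
\end{proof}

The following consequence is the only information on the size of the holonomy that we need. We stress that the constant does not depend on the distance between $x$ and $o$.

\begin{prop}\label{area}
Let $L$ be tame and let $\sigma_1(x)\ge\sigma_2(x)\ge\dots\ge\sigma_n(x)>0$ be the singular values of $P_x$. There is a constant $s>0$ such that
$$\sigma_1(x)\,\sigma_2(x)\ge s\qquad\text{for all }x\in\wh L\ .$$
\end{prop}

\begin{proof}
By Lemma \ref{nonzero} and the compactness of the unit sphere of $T_o\wh L$, there is $c_o>0$ with the following property: for each unit vector $X\in T_o\wh L$, some orthonormal pair $y,z\in N_o$ satisfies $|\Omega_X(y,z)|\ge c_o$.

Given $x$, choose a unit speed geodesic $\gamma$ with $\gamma(0)=o$ and $\gamma(\ell)=x$, and take such a pair for $X=\gamma'(0)$. By Lemma \ref{jacobi} and Definition \ref{tame} (iii),
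$$c_o\le|\Omega_{\gamma'(\ell)}(P_xy,P_xz)|\le2c\,|P_xy\wedge P_xz|\le2c\,\sigma_1(x)\sigma_2(x)\ .$$
So we may take $s=c_o/(2c)$.
\end{proof}

\section{Contraction of holonomy fields}

In this section $L$ is a tame leaf and $\nu\ge n$. The first lemma is the infinitesimal form of Frankel's argument.

\begin{lem}\label{concave}
Let $J$ be a non-zero holonomy field and let $u=\log|J|$. At each $x\in\wh L$ there is a unit vector $X$ with $\Hess u(X,X)\le-\kappa$.
\end{lem}

\begin{proof}
Put $y=J(x)/|J(x)|$. The linear map
$$T_x\wh L\longrightarrow N_x/\bR y\ ,\qquad X\longmapsto C_Xy\mod\bR y$$
goes from a space of dimension $\nu$ to a space of dimension $n-1<\nu$. Hence $C_Xy=\lambda y$ for some unit vector $X$ and some $\lambda\in\bR$. By \eqref{hess}, $\Hess u(X,X)=-K(X,y)-\lambda^2$.
\end{proof}

If $\wh L$ were compact, we would now get a contradiction at a minimum point of $u$. In general we get the following.

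\begin{prop}\label{decay}
For every $a$ with $0<a<\kappa/b$, there is a constant $A$ with this property: for each $y\in N_o$ and each $r>0$, some point $x\in B_r$ satisfies
$$|P_xy|\le A\,e^{-ar}\,|y|\ .$$
Here $B_r\subset\wh L$ is the closed ball of radius $r$ about $o$.
\end{prop}

\begin{proof}
We may assume that $|y|=1$. Put $u=\log|J_y|$, so that $u(o)=0$. Choose $\ell>0$ so large that
\begin{equation}\label{choice} a\Big(b+\fr1\ell\Big)<\kappa\ ,\end{equation}
and let $d=\operatorname{dist}(o,\cdot)$ and $\rho=\sqrt{d^2+\ell^2}$.

The Hessian comparison theorem gives
$$\Hess\big(\tfrac12d^2\big)\le bd\coth(bd)\,g\le(1+bd)\,g\ .$$
This holds at all points in the barrier sense (\cite{Ca}; see also \cite{Pe}). In other words, for each $x$ and each $\varepsilon>0$, there is a smooth function near $x$ that touches $\frac12d^2$ from above at $x$ and whose Hessian at $x$ satisfies the inequality up to $\varepsilon g$. Since $\rho$ is an increasing concave function of $\frac12d^2$, with derivative $1/\rho$, we obtain in the same sense
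$$\Hess\rho\le\frac{1+bd}{\rho}\,g\le\Big(b+\frac1\ell\Big)g\ .$$

We claim that $u+a\rho$ has no local minimum. Suppose that $x$ is one. By \eqref{choice}, there is a smooth function $\tilde\rho$ that touches $\rho$ from above at $x$ and satisfies $a\Hess\tilde\rho<\kappa g$ at $x$. Then $u+a\tilde\rho$ also has a local minimum at $x$, so $\Hess u>-\kappa g$ there. This contradicts Lemma \ref{concave}.

Let $x$ be a minimum point of $u+a\rho$ on the compact set $B_r$. By the claim, $d(x)=r$. Hence
$$u(x)+ar\le u(x)+a\rho(x)\le u(o)+a\rho(o)=a\ell\ .$$
The proposition follows with $A=e^{a\ell}$, which depends neither on $y$ nor on $r$.
\end{proof}

\section{The growth of the leaves}

We can now prove the main estimate.

\begin{theo}\label{growth}
Let $L$ be a tame leaf and assume that $\nu\ge n$. For every $a$ with $0<a<\kappa/b$, there is $c_a>0$ such that the balls of $\wh L$ about $o$ satisfy
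$$\vol B_r\ge c_a\,e^{2ar}\qquad\text{for all }r\ge1\ .$$
In particular, $h(L)\ge2\kappa/b$.
\end{theo}

\begin{proof}
Given $r>0$, let $\cX_r$ be a maximal subset of $B_r$ whose points are at mutual distance at least $1$. It is finite, and each point of $B_r$ is at distance less than $1$ from some point of $\cX_r$.

By \eqref{hess} and Definition \ref{tame} (iii), the function $x\mapsto\log|P_xy|$ is $c$-Lipschitz for each $y\ne0$. So, by Proposition \ref{decay}, for each $y$ in the unit ball of $N_o$ there is $x\in\cX_r$ with
$$|P_xy|\le\delta:=A\,e^{c}\,e^{-ar}\ .$$
In other words, the unit ball of $N_o$ is covered by the sets
$$E_x:=\{\ y\in N_o\ :\ |y|\le1\ ,\ |P_xy|\le\delta\ \}\ ,\qquad x\in\cX_r\ .$$

Fix $x$ and take orthonormal coordinates on $N_o$ in which $|P_xy|^2=\sum_i\sigma_i(x)^2y_i^2$. Then $E_x$ is contained in the box
$$|y_1|\le\frac{\delta}{\sigma_1(x)}\ ,\qquad|y_2|\le\frac{\delta}{\sigma_2(x)}\ ,\qquad|y_i|\le1\quad\text{for }i\ge3\ .$$
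By Proposition \ref{area}, its Euclidean volume is at most $2^n\delta^2/s$. Denoting by $\omega_n$ the volume of the unit ball of $\bR^n$, we conclude that
$$\#\cX_r\ge\frac{\omega_n\,s}{2^n\delta^2}=\frac{\omega_n\,s}{2^nA^2e^{2c}}\ e^{2ar}\ .$$

The open balls of radius $1/2$ about the points of $\cX_r$ are disjoint and contained in $B_{r+1/2}$. Hence $\vol B_{r+1/2}\ge v\cdot\#\cX_r$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
The leaf $L$ is tame, and any $b'>b$ may be used in Definition \ref{tame} (ii). So $b'\,h(L)\ge2\kappa$ for all $b'>b$. By Bishop's volume comparison theorem,
\begin{equation}\label{bishop}h(L)\le(\nu-1)\,b<\infty\ .\end{equation}
Letting $b'\to b$, we obtain \eqref{entropy}.
\end{proof}

Claim (2) of Theorem \ref{main} is a special case of (i) in the next corollary.

\begin{cor}\label{conditions}
Let $\cF$ be a totally geodesic foliation of a closed manifold, with mixed curvatures at least $\kappa>0$. Each of the following conditions implies that $\nu\le n-1$:
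\begin{itemize}
\item[i)] the union of the leaves of subexponential growth is not meagre;
\item[ii)] some leaf has a universal cover of subexponential growth, as happens when it has non-negative Ricci curvature;
\item[iii)] some leaf has sectional curvatures at least $-b^2$, with $(\nu-1)b^2<2\kappa$;
\item[iv)] for some $k\ge1$, there is a non-zero continuous symmetric $k$-linear form on $N$ that is invariant under the holonomy.
\end{itemize}
\end{cor}

\begin{proof}
Assume that $\nu\ge n$. By \eqref{entropy}, $h(L)>0$ for every leaf.

In case (i), the theorem of \cite{EMT} provides a leaf of subexponential growth with trivial holonomy. For this leaf $\wh L=L$, so $h(L)=0$.

In case (ii), the balls of the universal cover project onto those of $\wh L$, so again $h(L)=0$.

In case (iii), the inequalities \eqref{entropy} and \eqref{bishop} are incompatible.

In case (iv), let $q$ be the form and choose a normal vector $y$ with $q(y,\dots,y)\ne0$. On the cover $\wh L$ of the corresponding leaf, the function $q(J_y,\dots,J_y)$ is constant. Since $q$ is bounded on $M$, the norm $|J_y|$ is bounded away from zero. This contradicts Proposition \ref{decay}.
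\end{proof}

\begin{rem}
Condition (iv) holds if $\cF$ is transversely pseudo-Riemannian, of any signature. It also holds if there is a non-constant $C^1$ function that is constant on the leaves. No relation between these transverse structures and the metric $g$ is required.
\end{rem}

\section{Foliations of Lie groups}

Let $G$ be a connected Lie group, whose Lie algebra has a decomposition
$$\gg=\gh\oplus\gn\ ,\qquad[\gh,\gh]\subset\gh\ ,\qquad[\gh,\gn]\subset\gn\ .$$
Let $H$ be the connected subgroup with Lie algebra $\gh$, not necessarily closed, and let $g$ be a left invariant metric with $\gh\perp\gn$. For $X\in\gh$ and $y\in\gn$, Koszul's formula gives $\la\nabla_XX,y\ra=\la[y,X],X\ra=0$. So the left cosets of $H$ form a totally geodesic foliation, with $\nu=\dim\gh$ and $n=\dim\gn$.

The right invariant field determined by $y\in\gn$ commutes with all left invariant fields and is normal to $H$ along $H$. Hence the leaf $H$ is its own linear holonomy cover and, in the left trivialization of $TG$,
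\begin{equation}\label{Ad}P_xy=\Ad(x^{-1})\,y\ ,\qquad x\in H\ .\end{equation}

\subsection{The estimate}
We say that a vector in a representation of $H$ is {\it unstable} if the closure of its orbit contains $0$. A continuous invariant function takes the same value at an unstable vector as at $0$.

\begin{proof}[Proof of Theorem \ref{main} (3)]
Assume that $\nu\ge n$. By Proposition \ref{decay} and \eqref{Ad}, every $y\in\gn$ is unstable. By Lemma \ref{nonzero} and \eqref{Omega}, no non-zero element of $\gh$ is orthogonal to $[\gn,\gn]$, so that
\begin{equation}\label{gen}\gg=\gn+[\gn,\gn]\ .\end{equation}

The characteristic polynomial of $\ad y$ is $\Ad(H)$-invariant. Therefore $\ad y$ is nilpotent for every $y\in\gn$. In particular, the Cartan-Killing form $\mathcal B$ of $\gg$ satisfies $\mathcal B(y,y)=0$ on $\gn$, and so $\mathcal B(\gn,\gn)=0$.

We claim that $\mathcal B(\gn,\gh)=0$ as well. The map
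$$\gn\longrightarrow\gh^*\ ,\qquad y\longmapsto\mathcal B(y,\cdot)|_\gh$$
is $H$-equivariant. Its image is thus of the form $(\gh/\gi)^*$ for an ideal $\gi\subset\gh$, and it consists of unstable vectors. Suppose that $\gi\ne\gh$. Then $\gh/\gi$ has a quotient $\mathfrak s$ that is either one-dimensional or simple, and all vectors of $\mathfrak s^*\subset(\gh/\gi)^*$ are unstable. In the first case $H$ acts trivially on $\mathfrak s^*$. In the second case it preserves a non-degenerate quadratic form on $\mathfrak s^*$. In both cases some vector is not unstable, and the claim is proved.

So $\gn$ lies in the kernel of $\mathcal B$. This kernel is an ideal, hence $\mathcal B=0$ by \eqref{gen}. By Cartan's criterion, $\gg$ is solvable. In a solvable Lie algebra, the elements $y$ with $\ad y$ nilpotent form the nilradical. The nilradical thus contains $\gn$ and, again by \eqref{gen}, $\gg$ is nilpotent.

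By Engel's theorem, there is a flag $0=\gn_0\subset\gn_1\subset\dots\subset\gn_n=\gn$ with $[\gh,\gn_j]\subset\gn_{j-1}$. Then $H$ acts trivially on $\gn/\gn_{n-1}$, and no vector outside $\gn_{n-1}$ is unstable. This is a contradiction.
\end{proof}

\subsection{Examples without compact leaves}
We conclude by checking that, for closed manifolds with no compact leaf, the bound in Theorem \ref{main} (2) has the right order of magnitude.

Let $G$ be compact, let $Q$ be an $\Ad(G)$-invariant inner product on $\gg$, let $\gh$ be an abelian subalgebra and let $\gn$ be its $Q$-orthogonal complement. Given a $Q$-symmetric endomorphism $S$ of $\gn$ with $0<S<1$, we consider the left invariant metric
$$g=Q|_\gh\oplus Q(S\cdot,\cdot)|_\gn\ .$$

\begin{lem}\label{formula}
Let $X\in\gh$ be a unit vector and let $y\in\gn$. Put $w=[X,y]$ and $z=[X,Sy]$, and write $\|\xi\|^2=Q(S^{-1}\xi,\xi)$ for $\xi\in\gn$. Then
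$$\la R(y,X)X,y\ra=\tfrac14\|z-(1-S)w\|^2+Q\big((1-S)w,w\big)\ .$$
\end{lem}

\begin{proof}
The operator $D=\ad X|_\gn$ is $Q$-skew-symmetric. By \eqref{Ad}, the holonomy fields along the geodesic $\exp(tX)$ are $J(t)=e^{-tD}y$. Differentiating their inner products at $t=0$, we get
$$\la C_Xy,y'\ra+\la y,C_Xy'\ra=Q\big((DS-SD)y,y'\big)\ .$$
On the other hand, \eqref{Omega} gives $\Omega_X(y,y')=-Q(Dy,y')$. Adding the two identities, we find $2SC_Xy=z-(1+S)w$. Moreover,
$$\tfrac12\big(|J|^2\big)''(0)=Q(Sw,w)-Q(z,w)\ .$$
Thus, by \eqref{second},
$$\la R(y,X)X,y\ra=\tfrac14\|z-(1+S)w\|^2-Q(Sw,w)+Q(z,w)\ .$$
The statement follows from $\|z-w-Sw\|^2=\|z-w+Sw\|^2-4Q(z-w,w)$.
\end{proof}

\begin{prop}
For every $\nu\ge1$, the group $G=\SU_2^{3\nu}$ has a left invariant metric and a totally geodesic foliation of codimension $n=8\nu$, with positive mixed curvature, all of whose leaves are isometric to $\bR^\nu$.
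\end{prop}

\begin{proof}
Write $\gg=\gt\oplus\gn_1\oplus\dots\oplus\gn_{3\nu}$, where $\gt\cong\bR^{3\nu}$ is the Lie algebra of the standard maximal torus and the $\gn_j$ are the root planes. Choose a $\nu$-dimensional subspace $\gh\subset\gt$ such that:
\begin{itemize}
\item[--] any $\nu$ of the coordinates of $\gt$ are linearly independent on $\gh$;
\item[--] $\gh$ contains no non-zero vector of the lattice $\ker(\exp|_\gt)$.
\end{itemize}
These conditions exclude only countably many proper algebraic subsets of the Grassmannian. By the second one, the leaves are flat copies of $\bR^\nu$.

By the first condition, a non-zero $X\in\gh$ has at most $\nu-1$ vanishing coordinates. So the kernel of $\ad X|_\gn$ is contained in one of the finitely many subspaces
$$W=(\gt\cap\gn)\oplus\gn_{j_1}\oplus\dots\oplus\gn_{j_{\nu-1}}\ ,\qquad\dim W=4\nu-2<\tfrac12\dim\gn\ .$$
For each $W$, the map $W\to\gn/W$ induced by a symmetric endomorphism $S$ is injective for $S$ in a non-empty Zariski open set. We may therefore choose $S$, with $0<S<1$, for which all these maps are injective. Then $[X,y]=[X,Sy]=0$ forces $y=0$, and the mixed curvatures are positive by Lemma \ref{formula}.
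\end{proof}

\end{document}
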